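\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\concept}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\fun}{\mathcal{L}}
\newcommand{\stab}{\mathcal{S}}
\newcommand{\stabc}{\prescript{c}{}{\mathcal{S}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gr}{\textnormal{Gr}}
\newcommand{\Diff}{\textnormal{Diff}}
\newcommand{\Homeo}{\textnormal{Homeo}}
\newcommand{\Emb}{\textnormal{Emb}}
\newcommand{\id}{\textnormal{id}}
\newcommand{\tr}{\textnormal{tr}}
\newcommand{\interior}[1]{\textnormal{int}(#1)}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
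\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Co}{Corollary}
\newtheorem{Rem}{Remark}

\title[Stable vector fields and Lyapunov functions in all dimensions]{Homotopy type of the spaces of asymptotically stable vector fields and Lyapunov functions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $n$, the homotopy type of the space of globally asymptotically stable vector fields on $\R^n$ and of the space of proper Lyapunov functions.
Both are disjoint unions of classifying spaces of concordance groups of homotopy spheres.
They are contractible for $n\leq 3$, and for each $n\geq 6$ they have a nonzero homotopy group in every degree $8k+2$.
For $n=4$ and $n=5$ their path components correspond to oriented Schoenflies balls and oriented homotopy $4$-spheres, respectively, and their fundamental group at the linear system is the mapping class group of $S^4$.

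The proofs use a converse Lyapunov theorem that is continuous in the vector field, a low-dimensional case of Hatcher's construction of disc bundles, and algebraic $K$-theory.
As an application, every family of complete globally asymptotically stable vector fields is topologically linearizable, whatever the dimension and the parameter space.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

By the converse theorems of Kurzweil and Massera, a globally asymptotically stable equilibrium has a proper $C^\infty$ Lyapunov function \cite{kurzweil,massera}, and Wilson showed that its regular level sets are homotopy spheres \cite{wilson67}.
Kvalheim used sublevel sets to study all such systems at once \cite{kvalheim}.
He proved that they form a path-connected and simply connected space if the state dimension $n$ is not $4$ or $5$, and a weakly contractible space if $n\leq 3$.
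Here we treat the two missing dimensions, replace weak homotopy equivalences by homotopy equivalences, and show that his connectivity bounds are the best possible.

We use the notation of \cite{kvalheim}.
For $1\leq r\leq\infty$, the space $\stab^r(\R^n)$ consists of the $C^r$ vector fields on $\R^n$ with a globally asymptotically stable equilibrium.
The space $\fun^r(\R^n)$ consists of the proper $C^r$ surjections $\R^n\to[0,\infty)$ with exactly one critical point.
Both carry the compact-open $C^r$ topology.
Let $\M_n$ be the set of oriented diffeomorphism classes of compact oriented smooth manifolds with interior diffeomorphic to $\R^n$.
For a closed manifold $\Sigma$, let $C(\Sigma)$ be its \concept{concordance group}, the group of diffeomorphisms of $\Sigma\times[0,1]$ fixing $\Sigma\times\{0\}$ pointwise, and let $BC(\Sigma)$ be its classifying space.

\begin{Th}\label{th:type}
For all $n\geq 1$ and $1\leq r\leq\infty$ there are homotopy equivalences
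$$\stab^r(\R^n)\simeq\fun^r(\R^n)\simeq\coprod_{[M]\in\M_n}BC(\partial M).$$
A vector field with proper $C^\infty$ Lyapunov function $V$ lies in the component indexed by $M=V^{-1}([0,1])$.
\end{Th}

The next theorem describes these spaces dimension by dimension.
A \concept{Schoenflies ball} is the closure of a component of the complement of a smoothly embedded $S^3\subset S^4$.
Homotopy groups are based at the vector field $x\mapsto -x$ or the function $x\mapsto\norm{x}^2$ unless another component is named.

\begin{Th}\label{th:dimensions}
Let $\F$ be $\stab^r(\R^n)$ or $\fun^r(\R^n)$.
\begin{enumerate}
\item[(a)] If $n\leq 3$, then $\F$ is contractible.
\item[(b)] If $n=4$, the path components of $\F$ correspond bijectively to the oriented diffeomorphism classes of Schoenflies balls.
Each component is homotopy equivalent to $B\Diff_\partial(D^4)$, and so has fundamental group $\pi_0\Diff^+(S^4)$.
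\item[(c)] If $n=5$, the path components of $\F$ correspond bijectively to the oriented diffeomorphism classes of smooth homotopy $4$-spheres $\Sigma$.
The fundamental group of the component of $\Sigma$ surjects onto $\pi_0\Diff^+(\Sigma)$, and this map is an isomorphism for $\Sigma=S^4$.
Moreover, $\pi_2\F$ surjects onto $\pi_1\Diff_\partial(D^4)$.
\item[(d)] If $n\geq 6$, then $\F\simeq BC(S^{n-1})$, and $\pi_{8k+2}\F\neq 0$ for every $k\geq 0$.
\end{enumerate}
\end{Th}

Both theorems also hold for the subspace $\stabc^r(\R^n)$ of complete vector fields, and for the subspaces $\stab^r_0(\R^n)$, $\stabc^r_0(\R^n)$, $\fun^r_0(\R^n)$ on which the equilibrium or minimum is the origin.

Watanabe proved that $\pi_1\Diff_\partial(D^4)\otimes\Q\neq 0$ \cite{watanabe}.
Kang, Park, and Taniguchi proved that $\pi_0\Diff^+(\Sigma)\neq 0$ for every homotopy $4$-sphere $\Sigma$ \cite[Thm~1.1]{kpt}.
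Combining these results with Theorem~\ref{th:dimensions} and with the simple connectivity proved in \cite{kvalheim} gives the following sharp form of \cite[Thm~1]{kvalheim}.

\begin{Co}\label{co:sharp}
Let $\F$ be any of the spaces above.
\begin{enumerate}
\item[(i)] $\F$ is contractible if $n\leq 3$, and $\pi_2\F\neq 0$ for every $n\geq 4$.
\item[(ii)] $\F$ is simply connected if and only if $n\neq 4,5$. For $n=4,5$ none of its components is simply connected.
\item[(iii)] For $n=4$, $\F$ is path-connected if and only if the smooth $4$-dimensional Schoenflies conjecture holds. For $n=5$, it is path-connected if and only if the smooth $4$-dimensional Poincar\'e conjecture holds.
\end{enumerate}
\end{Co}

The preprints \cite{watanabe,kpt} enter only in the cases $n=4,5$ of (i) and (ii) and in the consequences drawn from them.
The ``only if'' part of (iii) for $n=5$ is \cite[Prop.~2]{kvalheim}.
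We do not decide either conjecture.
Exotic $4$-spheres have very recently been announced (see \cite{verjovsky} for an account), and we make no use of that announcement.

Previously, the weak homotopy type of $\F$ had been identified for $n\neq 4,5$ with that of the space of smooth $n$-discs in $\R^n$ \cite[Thm~4]{kvalheim}.
Jongeneel has since shown, for all $n$, that a vector field with a Morse Lyapunov function lies in the component of $x\mapsto-x$, and that for $n\geq 2$ such a function need not exist \cite{jongeneel}.

Part (d) of Theorem~\ref{th:dimensions} is a statement about concordance groups.
In Igusa's stable range \cite{igusa88}, which is $n\geq\max(2j+8,3j+5)$, the group $\pi_jBC(S^{n-1})$ is given by algebraic $K$-theory \cite{wjr}.
For example, it is $\Z/2$ when $j=2$ and $n\geq 12$ \cite{bw,rognes}.
Outside that range, rational classes were found in \cite{botvinnik,krw}.
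What appears to be new in (d) is that it holds for every $n\geq 6$ and in arbitrarily high degree.

Although $\F$ is not contractible for $n\geq 4$, all of its members can be put in topological normal form simultaneously.
Let $\stabc^0(\R^n)$ be the space of complete, uniquely integrable, continuous vector fields with a globally asymptotically stable equilibrium, and let $\Phi_F$ be the flow of $F$.
Give this space and $\Homeo(\R^n)$ the compact-open topology.

\begin{Th}\label{th:linearization}
For every $n\geq 1$ there are continuous maps $F\mapsto h_F$ and $V\mapsto h_V$ from $\stabc^0(\R^n)$ and $\fun^1(\R^n)$ to $\Homeo(\R^n)$ such that
$$h_F(\Phi_F^t(x))=e^{-t}h_F(x)\quad\text{and}\quad V(x)=\norm{h_V(x)}^2$$
for all $t\in\R$ and $x\in\R^n$.
\end{Th}

For a single system see \cite{gsw,ks}.
For families over a compact manifold $P$, the result was known if $n\leq 3$, or if $n\geq 6$ and $\dim P\leq 1$ \cite[Thms~10, 11]{kvalheim}.
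Those theorems also give smoothness away from the equilibria for smooth data, which fails in general (Remark~\ref{rem:not-smooth}).

\subsection{Outline of the proof of Theorems~\ref{th:type} and \ref{th:dimensions}}

We first choose a $C^\infty$ Lyapunov function depending continuously on the vector field.
Straight-line homotopies then show that each space above is homotopy equivalent to a space of proper submersions $\R^n\setminus\{0\}\to\R$.
Following Kvalheim, we next show that passing to a sublevel set is a fiber bundle.
Because the origin has been removed, one rescaling formula contracts the fiber, and we never need the sublevel set to be a disc.
Each component of the base is then identified with the quotient of a contractible space of collars by a concordance group.
This proves Theorem~\ref{th:type}, and parts (a)--(c) of Theorem~\ref{th:dimensions} follow using known results on manifolds of dimension at most six.

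For part (d) we use Hatcher's construction of disc bundles \cite{igusa08,goette-igusa}, which is usually carried out with fibers of large dimension compared with the base.
Applied to a family of self-maps of $S^2$, it gives a $D^6$-bundle over a sphere of any dimension, and likewise a $D^n$-bundle for all $n\geq 6$.
If this bundle were trivial, a certain spherical fibration would be fiber homotopy equivalent to a smooth bundle of compact manifolds.
We exclude this using the index theorem of Dwyer, Weiss, and Williams \cite{dww} and a detection method of B\"okstedt and Waldhausen \cite{bw}.
The self-maps come from Adams' $\mu$-family, which was used for a related purpose in \cite{css}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and recalls standard facts.
The continuous converse theorem is proved in section~\ref{sec:selection}, and Theorem~\ref{th:type} in section~\ref{sec:type}.
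Sections~\ref{sec:low} and \ref{sec:high} prove Theorem~\ref{th:dimensions} for $n\leq 5$ and $n\geq 6$.
Section~\ref{sec:applications} gives unsolvable boundary value problems and proves Theorem~\ref{th:linearization}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}\label{subsec:function-spaces}

Smooth means $C^\infty$.
We write $I=[0,1]$ and $U=\R^n\setminus\{0\}$, and $B_\rho$ for the closed ball of radius $\rho$ about the origin.
We usually omit $\R^n$ from the names of function spaces.
A \concept{Lyapunov function} for a vector field $F$ vanishing at the origin is a function $V\in\fun_0^\infty$ with $\ip{\nabla V}{F}<0$ on $U$.
If $F$ is continuous and uniquely integrable, such a function exists if and only if the origin is globally asymptotically stable \cite{kurzweil,wilson69}.

The equilibrium depends continuously on the vector field.
Indeed, let $V$ be a Lyapunov function for $F$ and let $\varepsilon>0$.
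Every $F'$ close to $F$ points into $\{V\leq\varepsilon\}$ along its boundary, so this set contains the equilibrium of $F'$.
The minimum of a function in $\fun^r$ also varies continuously, since nearby functions have a local minimum close to it.
Translation therefore gives homeomorphisms $\stab^r\cong\stab_0^r\times\R^n$, $\stabc^r\cong\stabc_0^r\times\R^n$, and $\fun^r\cong\fun_0^r\times\R^n$ (cf.\ \cite[Lem.~13]{kvalheim}).
So we may always place the equilibrium at the origin.

Let $\E$ be the space of smooth functions $f\colon U\to\R$ without critical points such that $f(x)\to-\infty$ as $x\to 0$ and $f(x)\to+\infty$ as $x\to\infty$, with the compact-open $C^\infty$ topology.
Such an $f$ is proper.
Hence the flow of $\nabla f/\norm{\nabla f}^2$ gives \concept{product coordinates}
$$U\cong\Sigma\times\R,\qquad\Sigma=f^{-1}(0),\qquad f(x,s)=s.$$

\subsection{Spaces of domains}

Let $\Gr_0$ be the set of compact $n$-dimensional smooth submanifolds $M\subset\R^n$ with $0\in\interior{M}$, with the usual $C^\infty$ topology \cite{gv}.
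Given a bicollar $\partial M\times(-1,1)\subset U$, the domains bounded by graphs of functions $\phi\in C^\infty(\partial M,(-1,1))$ form a chart around $M$.
Let $\Gamma$ be the group of orientation-preserving diffeomorphisms of $\R^n$ fixing the origin, with the compact-open $C^\infty$ topology.
It is a metrizable topological group acting continuously on $\Gr_0$.
It is path-connected, since $g(tx)/t$ joins $g$ to its derivative at the origin.

\begin{Lem}\label{lem:sections}
Let $M\in\Gr_0$ and let $O\subset U$ be a neighborhood of $\partial M$.
On a neighborhood of $M$ there is a continuous map $N\mapsto g_N\in\Gamma$ such that $g_N(M)=N$, $g_M=\id$, and $g_N$ is supported in $O$.
The $\Gamma$-orbits are open and are the path components of $\Gr_0$.
Every open subset of $\Gr_0$ is metrizable and has the homotopy type of a CW complex.
\end{Lem}

\begin{proof}
Take a bicollar in $O$ and a bump function $\chi$ on $(-1,1)$ with $\chi(0)=1$.
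If $\partial N$ is the graph of $\phi$ and $\max|\phi|\max|\chi'|<1$, set $g_N(x,s)=(x,s+\phi(x)\chi(s))$.
It follows that each orbit is open and is homeomorphic to the quotient of $\Gamma$ by a closed subgroup.
Such a quotient is path-connected and metrizable \cite[(8.14)]{hewitt-ross}.
Finally, metrizable Fr\'echet manifolds have CW homotopy type \cite{palais66}.
\end{proof}

\subsection{Fiber bundles}

We use two results of Dold about locally trivial bundles over a metrizable, locally contractible base.
If the fibers are contractible, then the projection has a section and is a homotopy equivalence \cite[Cor.~3.2]{dold}.
A map of bundles that is a homotopy equivalence on every fiber is a fiber homotopy equivalence \cite[Thm~6.3]{dold}.

For a topological group $H$, we take $BH$ to be a CW complex.
Any space of CW homotopy type that carries a principal $H$-bundle with contractible total space is homotopy equivalent to $BH$.
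A \concept{smooth bundle} is a fiber bundle whose fiber is a compact smooth manifold, possibly with boundary, and whose structure group is the diffeomorphism group of the fiber.
Corners are rounded without comment.

\subsection{Diffeomorphisms and concordances}

Let $\Diff_\partial(D^n)$ be the group of diffeomorphisms of $D^n$ that are the identity near the boundary.
Let $C(D^{n-1})$ be the group of diffeomorphisms of $D^{n-1}\times I$ that are the identity near $(D^{n-1}\times\{0\})\cup(\partial D^{n-1}\times I)$.
Restriction to $D^{n-1}\times\{1\}$ gives the standard fiber sequence
\begin{equation}\label{eq:concordance}
\Diff_\partial(D^n)\to C(D^{n-1})\to\Diff_\partial(D^{n-1}).
\end{equation}
Extension by the identity gives the standard weak equivalences
\begin{equation}\label{eq:extension}
C(D^{n-1})\to C(S^{n-1}),\qquad SO(n+1)\times\Diff_\partial(D^n)\to\Diff^+(S^n).
\end{equation}
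For the first, view the two groups as the fibers of the maps restricting a diffeomorphism of $D^n$ to a half-disc at the boundary and to an interior disc contained in it.
The subgroup $O(n)\subset\Diff(D^n)$ maps by a weak equivalence to both spaces of embeddings, so the five lemma applies.

We also use the \concept{disc theorem} \cite{palais60}: two orientation-preserving embeddings of $D^n$ into a connected oriented $n$-manifold without boundary differ by a compactly supported diffeomorphism.

\section{Continuous choice of Lyapunov functions}\label{sec:selection}

This section reduces all of our function spaces to $\E$.
Let $\D$ be the set of continuous vector fields $X$ on $U$ such that $\ip{\nabla f}{X}<0$ for some $f\in\E$, with the compact-open topology.

The space $\D$ contains the restriction of every $F$ in $\stab_0^r$ or $\stabc_0^0$, as we may take $f$ to be the logarithm of a Lyapunov function.
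It contains $-\nabla f$ for $f\in\E$.
It also contains $-\nabla V$ for $V\in\fun_0^1$.
In this case, Whitney approximation gives a smooth $f$ with $|f-\log V|<1$ and $\norm{\nabla f-\nabla\log V}<\norm{\nabla\log V}$ on $U$.

The following proof adds up countably many non-strict Lyapunov functions, as in \cite{conley}.
Each summand remains valid for all nearby vector fields, which allows the use of partitions of unity on $\D$.

\begin{Prop}\label{prop:selection}
There is a continuous map $\Lambda\colon\D\to\fun_0^\infty$ such that $\ip{\nabla\Lambda(X)}{X}<0$ on $U$ for all $X\in\D$.
\end{Prop}

\begin{proof}
Fix $k\geq 1$ and put $A_k=\{1/k\leq\norm{x}\leq k\}$.
Call a pair of smooth functions $u,w\colon\R^n\to I$ \emph{admissible} for $X\in\D$ if
\begin{itemize}
\item $u(0)=0$, $u>0$ on $A_k$, $w=0$ on $B_k$, and $w=1$ outside a compact set;
\item $\ip{\nabla u}{X}\leq 0$ and $\ip{\nabla w}{X}\leq 0$ on $U$, and $\ip{\nabla u}{X}<0$ on $A_k$.
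\end{itemize}
These conditions are convex in $(u,w)$.

Given $X$, choose $f\in\E$ with $\ip{\nabla f}{X}<0$.
Choose $a<b$ with $f>a$ on $A_k$ and $f<b$ on $B_k\setminus\{0\}$.
Let $\theta\colon\R\to I$ be smooth, with $\theta=0$ on $(-\infty,0]$, $\theta'>0$ on $(0,1)$, and $\theta=1$ on $[1,\infty)$.
Set $u=\theta((f-a)/(b-a))$ and $w=\theta(f-b)$, extended by zero at the origin.
This pair is admissible for every $X'$ satisfying $\ip{\nabla f}{X'}<0$ on the compact set $f^{-1}([a,b+1])$, and these $X'$ form a neighborhood of $X$.
Since $\D$ is metrizable, a locally finite partition of unity yields continuous maps $u_k,w_k\colon\D\to C^\infty(\R^n,I)$ such that $(u_k(X),w_k(X))$ is admissible for $X$.

Now define
\begin{equation}\label{eq:Lambda}
\Lambda(X)=\sum_{k\geq 1}\frac{2^{-k}\,u_k(X)}{1+\norm{u_k(X)}_{C^k(B_k)}}+\sum_{k\geq 1}w_k(X).
\end{equation}
The first series converges in each $C^j(B_j)$, uniformly in $X$.
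The second has fewer than $j$ nonzero terms on $B_j$.
Hence $\Lambda$ is a continuous map into $C^\infty(\R^n,\R)$.
Since the $A_k$ cover $U$, the function $\Lambda(X)$ vanishes only at the origin and satisfies $\ip{\nabla\Lambda(X)}{X}<0$ on $U$.
For each $j$, the second series is at least $j$ outside a compact set, so $\Lambda(X)$ is proper.
\end{proof}

\begin{Rem}\label{rem:smooth-families}
For a continuous family $P\to\D$ over a closed manifold $P$, we can instead use finite smooth partitions of unity on $P$, and the norms of $C^k(P\times B_k)$ in \eqref{eq:Lambda}.
The resulting family of Lyapunov functions is smooth on $P\times\R^n$.
\end{Rem}

\begin{Co}\label{co:equivalences}
For $1\leq r\leq\infty$, the maps
$$\fun_0^\infty\hookrightarrow\fun_0^r,\qquad\log\colon\fun_0^\infty\to\E,\qquad-\nabla\colon\fun_0^\infty\to\stab_0^r,\qquad\stabc_0^r\hookrightarrow\stab_0^r$$
are homotopy equivalences.
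\end{Co}

\begin{proof}
Homotopy inverses of the first three maps are $V\mapsto\Lambda(-\nabla V)$, $f\mapsto\Lambda(-\nabla f)$, and $F\mapsto\Lambda(F)$.
We claim that all six composites are joined to the identity by straight-line homotopies.
Five of them send a function to another one such that the two gradients have positive inner product on $U$.
The segment between these functions acquires no critical points in $U$ and has the required behavior at $0$ and $\infty$.
The sixth is $F\mapsto-\nabla\Lambda(F)$, and $\Lambda(F)$ is a Lyapunov function for every vector field on the segment from $F$ to $-\nabla\Lambda(F)$.

For the last map use the homotopy $F/(1+t\norm{F}^2)$, as in \cite[Lem.~12]{kvalheim}.
It preserves $\stab_0^r$, and for $t>0$ it consists of bounded, hence complete, vector fields.
\end{proof}

\section{Sublevel sets and concordance groups}\label{sec:type}

This section proves Theorem~\ref{th:type}.
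In section~\ref{subsec:bundle} we replace $\E$ by a space $\G$ of domains.
Section~\ref{subsec:components} identifies each component of $\G$, and section~\ref{subsec:pi0} enumerates the components.

\subsection{Fiber bundle structure}\label{subsec:bundle}

Define $p\colon\E\to\Gr_0$ by $p(f)=\{0\}\cup\{f\leq 0\}$, and let $\G=p(\E)$.
Since $p(f\circ g^{-1})=g(p(f))$ for $g\in\Gamma$, the set $\G$ is a union of path components of $\Gr_0$.
Product coordinates show that each $M\in\G$ is contractible, that $\partial M\simeq U\simeq S^{n-1}$, and that $\R^n$ is obtained from $M$ by attaching an open collar.
In particular, $\interior{M}$ is diffeomorphic to $\R^n$.

\begin{Prop}\label{prop:bundle}
The map $p\colon\E\to\G$ is a fiber bundle with contractible fibers, and hence a homotopy equivalence.
\end{Prop}

\begin{proof}
Fix an element of $\E$, with image $M$ and product coordinates $U=\Sigma\times\R$, so that this element is the coordinate $s$.
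If $f\in\E$ is close to $s$, then $\partial_sf>0$ on $\Sigma\times[-1,1]$ and $f(\cdot,-1)<0<f(\cdot,1)$.
By the implicit function theorem, the zeros of $f$ in $\Sigma\times[-1,1]$ form a graph depending continuously on $f$.
There are no other zeros.
Indeed, $f$ attains a minimum on $\Sigma\times[1,\infty)$, and since it has no critical points it does so on $\Sigma\times\{1\}$.
The other end is symmetric.
Thus $p$ is continuous.
With $g_N$ as in Lemma~\ref{lem:sections}, the map $(N,f)\mapsto f\circ g_N^{-1}$, for $f\in p^{-1}(M)$, is a local trivialization.

For $f\in p^{-1}(M)$ and $t\in I$, set
$$f_t(x,s)=s\int_0^1(\partial_sf)(x,uts)\,du.$$
This depends continuously on $(t,f)$.
For $t>0$ it equals $f(x,ts)/t$, which lies in $p^{-1}(M)$.
For $t=0$ it equals $a(x)s$, where $a=\partial_sf(\cdot,0)>0$.
Moving $a$ linearly to $1$ completes a contraction of $p^{-1}(M)$.
Dold's theorem gives the last assertion.
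\end{proof}

\subsection{Homotopy type of a component}\label{subsec:components}

The next proof compares $\G$ with the usual model of the space of $h$-cobordisms as a space of hypersurfaces in a cylinder (cf.\ \cite{waldhausen}).

\begin{Prop}\label{prop:component}
The path component $\G_M$ of $M\in\G$ is homotopy equivalent to $BC(\partial M)$.
\end{Prop}

\begin{proof}
Use product coordinates $U=\Sigma\times\R$ with $\partial M=\Sigma\times\{0\}$.
Let $\G_M^+\subset\G_M$ be the open set of those $N$ with $M\subset\interior{N}$.
Since $M$ is connected and contains the origin, this condition says that $s>0$ on $\partial N$.
The translations $\tau_t(x,s)=(x,s+t)$, extended to fix the origin, act continuously on $\G_M$, and they preserve $\G_M^+$ for $t\geq 0$.
Put $T(N)=\max(0,1-\min_{\partial N}s)$.
The homotopy $(t,N)\mapsto\tau_{tT(N)}(N)$ deforms $\G_M$ into $\G_M^+$ and preserves $\G_M^+$.
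So $\G_M^+\hookrightarrow\G_M$ is a homotopy equivalence, and $\G_M^+$ is connected.

Let $\mathcal{C}$ be the space of smooth embeddings $e=(e_1,e_2)\colon\Sigma\times I\to\Sigma\times[0,\infty)$ with $e(x,0)=(x,0)$.
As $t\to 0$, the embeddings $(e_1(x,ts),e_2(x,ts)/t)$ converge to $(x,a(x)s)$, where $a=\partial_se_2(\cdot,0)>0$.
As in Proposition~\ref{prop:bundle}, it follows that $\mathcal{C}$ is contractible.
Define
$$q\colon\mathcal{C}\to\G_M^+,\qquad q(e)=M\cup e(\Sigma\times I).$$
The values do lie in $\G_M$, since $\mathcal{C}$ is path-connected and the inclusion is sent to $\tau_1(M)$.

Apply Lemma~\ref{lem:sections} at $N\in\G_M^+$ with $O$ disjoint from $M$.
Composing with the resulting diffeomorphisms shows that the image of $q$ is open and closed, hence equal to $\G_M^+$, and that $q$ has local sections.
The fibers of $q$ are the orbits of the free action of $C(\Sigma)$ by precomposition, and $e^{-1}\circ e'$ depends continuously on a pair $(e,e')$ in a common fiber.
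So $q$ is a principal $C(\Sigma)$-bundle with contractible total space.
Its base has CW homotopy type by Lemma~\ref{lem:sections}.
\end{proof}

\subsection{The set of components}\label{subsec:pi0}

\begin{Prop}\label{prop:pi0}
The map $\pi_0\G\to\M_n$ sending a domain to its oriented diffeomorphism class is a bijection.
\end{Prop}

\begin{proof}
The map is well defined because the components are $\Gamma$-orbits.
Suppose that $M,M'\in\G$ are related by an orientation-preserving diffeomorphism.
We may assume that it fixes the origin.
By uniqueness of collars we may also assume that it is a product near the boundary, so that it extends over the external open collars to an element of $\Gamma$.
This proves injectivity.

Now let $[M]\in\M_n$.
Attaching an open collar to $M$ gives a manifold diffeomorphic to $\interior{M}$.
We identify it with $\R^n$, preserving orientations and arranging that $0\in\interior{M}$.
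Shrinking the collar gives an orientation-preserving diffeomorphism $c\colon\R^n\to\interior{M}$ with $M\setminus\interior{c(M)}\cong\partial M\times I$.

Choose $\rho$ with $M\subset B_\rho$ and $\varepsilon\in(0,1)$ with $\varepsilon B_\rho\subset\interior{M}$.
Apply the disc theorem to the two embeddings $B_\rho\to\interior{M}$ given by $c$ and by $x\mapsto\varepsilon x$.
It gives a compactly supported diffeomorphism of $\interior{M}$ taking $c(M)$ to $\varepsilon M$.
Hence $W=M\setminus\interior{\varepsilon M}$ is a product cobordism.
The sets $\varepsilon^jW$, $j\in\Z$, cover $U$ and are glued end to end.
By uniqueness of collars, their product structures can be chosen to fit together into a diffeomorphism $U\cong\partial M\times\R$ taking $\varepsilon^jW$ to $\partial M\times[-j-1,-j]$.
The second coordinate is an element $f\in\E$ with $p(f)=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:type}]
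By section~\ref{subsec:function-spaces}, Corollary~\ref{co:equivalences}, and Proposition~\ref{prop:bundle}, each of the six function spaces is homotopy equivalent to $\G$.
This space is the topological disjoint union of its components, which are described by Propositions~\ref{prop:component} and \ref{prop:pi0}.
If $V$ is a Lyapunov function for $F$, then a segment in $\stab_0^r$ joins $F$ to $-\nabla V$, and $p(\log V)=V^{-1}([0,1])$.
\end{proof}

\section{Dimensions at most five}\label{sec:low}

If $n\neq 4,5$, a compact contractible smooth $n$-manifold bounded by a homotopy sphere is a disc (see \cite[Lem.~5]{kvalheim}).
So $\M_n$ is a point and $\F\simeq BC(S^{n-1})$ in these dimensions.

\begin{proof}[Proof of Theorem~\ref{th:dimensions}(a)]
The space $\F$ is weakly contractible by \cite[Thm~1]{kvalheim}, and it has CW homotopy type by Theorem~\ref{th:type}.
Whitehead's theorem shows that it is contractible.
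\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dimensions}(b)]
Every class in $\M_4$ is represented by some $M\in\G$.
Its boundary is diffeomorphic to $S^3$ by Perelman's theorem \cite{morgan-tian}, so $M\subset\R^4\subset S^4$ is a Schoenflies ball.
Conversely, by Mazur's argument \cite{mazur}, the interior of every Schoenflies ball is diffeomorphic to $\R^4$.
This identifies $\M_4$ and shows that every component is homotopy equivalent to $BC(S^3)$.

Hatcher proved that $\Diff_\partial(D^3)$ is weakly contractible \cite{hatcher}.
By \eqref{eq:concordance} and \eqref{eq:extension}, the homomorphisms $\Diff_\partial(D^4)\to C(D^3)\to C(S^3)$ are therefore weak equivalences.
Finally, $\pi_0\Diff_\partial(D^4)\cong\pi_0\Diff^+(S^4)$ by \eqref{eq:extension}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dimensions}(c)]
We first show that $M\mapsto\partial M$ is a bijection from $\M_5$ to the oriented diffeomorphism classes of homotopy $4$-spheres.
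Every homotopy $4$-sphere bounds a contractible manifold \cite{km}.
The interior of that manifold is simply connected at infinity, hence diffeomorphic to $\R^5$ \cite{stallings}.
This gives surjectivity (cf.\ \cite[Prop.~2]{kvalheim}).

Suppose that $[M],[M']\in\M_5$ have the same oriented boundary $\Sigma$.
Then $M\cup(\Sigma\times I)\cup(-M')$ is a homotopy $5$-sphere, so it is diffeomorphic to $\partial D^6$ \cite{km,milnor}.
This exhibits $D^6$ as a simply connected $6$-dimensional $h$-cobordism from $M$ to $M'$ that is a product along the boundary.
The relative $h$-cobordism theorem gives $[M]=[M']$.

The component of $\Sigma$ has fundamental group $\pi_0C(\Sigma)$.
Restriction to $\Sigma\times\{1\}$ maps this group onto $\pi_0\Diff^+(\Sigma)$.
This follows from Kreck's theorem that an orientation-preserving diffeomorphism of a closed simply connected $4$-manifold acting trivially on $H_2$ is concordant to the identity \cite{kreck}.

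For $\Sigma=S^4$, \eqref{eq:extension} identifies this surjection with the last map in the exact sequence
\begin{multline*}
\pi_1C(D^4)\to\pi_1\Diff_\partial(D^4)\to\pi_0\Diff_\partial(D^5)\\
\to\pi_0C(D^4)\to\pi_0\Diff_\partial(D^4)
\end{multline*}
of \eqref{eq:concordance}.
The middle group is the group $\Theta_6$ of homotopy $6$-spheres \cite{cerf}, which is trivial \cite{km}.
So the last map is injective and the first is surjective.
Since $\pi_2\F\cong\pi_1C(D^4)$, this completes the proof.
\end{proof}

\section{Homotopy groups in dimensions at least six}\label{sec:high}

Since $\pi_j\F\cong\pi_{j-1}C(S^{n-1})$ for $j\geq 1$, it remains to show that $\pi_{8k+1}C(S^{n-1})\neq 0$ for $n\geq 6$.
Section~\ref{subsec:obstruction} exhibits spherical fibrations that have no smooth model.
Section~\ref{subsec:hatcher} builds such a model under the assumption that the group vanishes.

\subsection{Spherical fibrations without smooth models}\label{subsec:obstruction}

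Let $\Sp$ be the sphere spectrum, $\pi_j^s=\pi_j\Sp$, and let $\eta\in\pi_1^s$ be the Hopf class.
Let $\delta\colon\pi_j^s\to KO_j$ be induced by the unit of real topological $K$-theory, and recall that $KO_{8k+1}\cong\Z/2$.
The first lemma is known (cf.\ \cite{curtis}), and we include a derivation.

\begin{Lem}\label{lem:mu}
For each $k\geq 0$ there is an element of $\pi_{8k+4}(S^3)$ whose stable class $u\in\pi_{8k+1}^s$ satisfies $\delta(u)\neq 0$.
\end{Lem}

\begin{proof}
For $k=0$ take the Hopf class.
For $k=1$ take Toda's element $\mu_3\in\pi_{12}(S^3)$, which has order $2$ \cite{toda} and whose stable class is detected by $\delta$ \cite{adams}.
Extend it to a map $\bar\mu\colon P\to S^3$, where $P=S^{12}\cup_2e^{13}$.
Adams constructed a stable map $A\colon\Sigma^8P\to P$ inducing an isomorphism on $KO^*$ \cite[\S12]{adams}.
Since $P$ is $11$-connected and $\dim\Sigma^8P=21$, Freudenthal's theorem shows that $A$ is represented by a map of spaces.

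For $k\geq 2$ take the composite
$$S^{8k+4}\hookrightarrow\Sigma^{8(k-1)}P\to\cdots\to\Sigma^8P\xrightarrow{A}P\xrightarrow{\bar\mu}S^3.$$
For all $j\geq 0$ we have $\widetilde{KO}{}^3(\Sigma^{8j}P)\cong\widetilde{KO}{}^0(\R P^2)\cong\Z/4$, and a class restricts nontrivially to the bottom cell exactly when it is a generator.
So $\bar\mu$ pulls the generator of $\widetilde{KO}{}^3(S^3)$ back to a generator, and the suspensions of $A$ preserve generators.
\end{proof}

The next lemma combines arguments of Adams \cite{adams} and Quillen \cite{quillen}.

\begin{Lem}\label{lem:e-invariant}
If $u\in\pi_{8k+1}^s$ and $\delta(u)\neq 0$, then $\eta^2u$ has nonzero image under the unit map $\pi_{8k+3}^s\to K_{8k+3}(\Z)$.
\end{Lem}

\begin{proof}
For $j>0$ the Bockstein $\pi_{j+1}(\Sp;\Q/\Z)\to\pi_j^s$ is an isomorphism.
Its inverse, followed by the unit, is a map $e\colon\pi_j^s\to\pi_{j+1}(KO;\Q/\Z)$ that commutes with multiplication by $\eta$.
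For $j=3$ this is Adams' real $e$-invariant, so $\eta^2e(\eta)=e(\eta^3)\neq 0$ \cite{adams}.
The Bockstein of $e(u)$ is $\delta(u)$, so $e(u)$ is the nonzero element of $\pi_{8k+2}(KO;\Q/\Z)\cong\Z/2$.
It therefore corresponds to $e(\eta)$ under Bott periodicity, and $e(\eta^2u)=\eta^2e(u)\neq 0$.

The unit of $KO$ factors through $K(\Z)$.
Hence the lift of $\eta^2u$ has nonzero image in $\pi_{8k+4}(K(\Z);\Q/\Z)$.
The Bockstein from this group to $K_{8k+3}(\Z)$ is injective, because $K_{8k+4}(\Z)\otimes\Q=0$ \cite{borel}.
\end{proof}

Let $K(\Sp)$ be the algebraic $K$-theory spectrum of $\Sp$, whose infinite loop space is Waldhausen's $A(*)$.
Write $\iota\colon\Sp\to K(\Sp)$ for the unit and $\tr\colon K(\Sp)\to\Sp$ for the trace, so that $\tr\circ\iota\simeq\id$.
Stable spherical fibrations are classified by $BGL_1(\Sp)$, and $\pi_{m+1}BGL_1(\Sp)\cong\pi_m^s$ for $m\geq 1$.
Let $\kappa\colon BGL_1(\Sp)\to A(*)$ be the canonical map.
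We need two theorems.
\begin{itemize}
\item (B\"okstedt--Waldhausen \cite{bw}; see also \cite{schlichtkrull}.)
For $m\geq 2$ and $x\in\pi_m^s$, we have $\tr_*\kappa_*(x)=\eta x$.
\item (Dwyer--Weiss--Williams \cite[\S8]{dww}.)
For a smooth bundle $Z\to B$, the parametrized Euler characteristic $B\to A(*)$, $b\mapsto[\Sigma^\infty(Z_b)_+]$, factors up to homotopy through $\iota\colon\Omega^\infty\Sp\to A(*)$.
\end{itemize}

\begin{Lem}\label{lem:no-model}
Let $m=8k+2$ and let $u\in\pi_{8k+1}^s$ satisfy $\delta(u)\neq 0$.
An $S^3$-fibration over $S^{m+1}$ that has a section and has stable class $x=\eta u$ is not fiber homotopy equivalent to a smooth bundle.
\end{Lem}

\begin{proof}
The section gives cofiber sequences $\Sp\to\Sigma^\infty(Z_b)_+\to\Sigma^\infty Z_b$, where $Z_b$ denotes the fiber over $b$.
By the additivity theorem, the Euler characteristic represents $-\kappa_*(x)\in K_{m+1}(\Sp)$, up to translation by a constant.
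It depends only on the fiber homotopy type.
So a smooth model would give $\kappa_*(x)=\iota_*(y)$ for some $y\in\pi_{m+1}^s$.
Applying the trace shows that $y=\eta x=\eta^2u$.

Now apply the linearization map $K(\Sp)\to K(\Z)$.
Its composite with $\kappa$ factors through $BGL_1(\Z)=B\Z/2$, so it sends $\kappa_*(x)$ to zero.
By Lemma~\ref{lem:e-invariant} it does not send $\iota_*(\eta^2u)$ to zero, which is a contradiction.
\end{proof}

\subsection{Hatcher's construction with small fibers}\label{subsec:hatcher}

\begin{Lem}\label{lem:framed}
Let $m=8k+2$.
If $d$ is sufficiently large, then every map $S^m\to\Emb(S^2\times D^{d-3},S^{d-1})$ extends over $D^{m+1}$.
\end{Lem}

\begin{proof}
Restriction to $S^2\times\{0\}$ is a fibration over $\Emb(S^2,S^{d-1})$, which is $(m+1)$-connected by general position.
Its fiber is weakly equivalent to the space of normal framings, that is, to the space of maps $S^2\to O(d-3)$.
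At any base point, the $m$-th homotopy group of that space is $\pi_mO\oplus\pi_{m+2}O$.
Both summands vanish by Bott periodicity.
\end{proof}

\begin{Lem}\label{lem:model}
Let $n\geq 6$ and $m=8k+2$, and suppose that $\pi_{m-1}C(S^{n-1})=0$.
Then for each $w\in\pi_{m+2}(S^2)$ there is a smooth bundle over $S^{m+1}$ that is fiber homotopy equivalent to an $S^3$-fibration with a section, whose stable class is the stabilization of $w$.
\end{Lem}

\begin{proof}
\emph{Step 1: a disc bundle over $S^m$.}
Identify $\pi_{m+2}(S^2)$ with $\pi_m$ of the degree-one component of $\Omega^2S^2$.
Represent $w$ by a smooth family of degree-one maps $\varphi_b\colon S^2\to S^2$, $b\in S^m$.
Let $Y=S^2\times D^{n-2}$ and let $i\colon S^2\hookrightarrow S^{n-3}$ be the standard inclusion.
Each map $x\mapsto(\varphi_b(x),i(x))$ is an embedding $S^2\to\partial Y$.

The normal bundle of the graph of $\varphi_b$ in $S^2\times S^2$ is $\varphi_b^*TS^2$.
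So the normal bundles of these embeddings form the bundle $\varphi^*TS^2\oplus\R^{n-5}$ over $S^m\times S^2$.
This bundle is trivial, because $TS^2\oplus\R$ is trivial and $n\geq 6$.
Fiberwise tubular neighborhoods therefore give a family of embeddings
$$\alpha_b\colon S^2\times D^{n-3}\to\partial Y,\qquad\alpha_b(x,0)=(\varphi_b(x),i(x)).$$
Attach a $3$-handle to $Y$ along $\alpha_b$ to obtain $E_b$.
This manifold is contractible, since $\varphi_b$ has degree one.
Its boundary is simply connected, since it results from surgery on a $2$-sphere of codimension at least $3$ in $S^2\times S^{n-3}$.
So $E_b\cong D^n$ \cite{milnor}, and we obtain a smooth $D^n$-bundle $E\to S^m$.

Removing a fixed open disc in $\interior{Y}$ from every fiber leaves a bundle with fiber $S^{n-1}\times I$ whose inner boundary is trivialized.
Its structure group is $C(S^{n-1})$, so it is trivial relative to that boundary by hypothesis.
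Hence there is a continuous family of diffeomorphisms $t_b\colon E_b\to D^n$.

\emph{Step 2: a smooth bundle over $S^{m+1}$.}
Choose $\ell$ so that Lemma~\ref{lem:framed} applies to $d=n+\ell$.
Put $Y'=Y\times D^\ell$.
Then $E'_b=E_b\times D^\ell$ is $Y'$ with a $3$-handle $H_1$ attached along $\alpha_b\times\id$.
Fix an embedding $j\colon D^{d-3}\to\interior{D^{n-2}}\times S^{\ell-1}$, and let
$$\sigma\colon S^2\times D^{d-3}\to\partial Y',\qquad\sigma(x,v)=(x,j(v)).$$
The image of $\sigma$ misses the attaching region of $H_1$.
Attach a second $3$-handle $H_2$ along $\sigma$, and call the result $Z_b$.
The manifold $\Delta=Y'\cup H_2$ is a $d$-disc that does not depend on $b$, and we have two descriptions
$$Z_b=\Delta\cup H_1,\qquad Z_b=E'_b\cup H_2\cong(D^n\times D^\ell)\cup H_2.$$
The last diffeomorphism is induced by $t_b\times\id$.

In each description, $Z_b$ is a fixed $d$-disc with one $3$-handle whose attaching map depends on $b\in S^m$.
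By Lemma~\ref{lem:framed}, both families of attaching maps extend over $D^{m+1}$.
We obtain smooth bundles $Z_1$ and $Z_2$ over $D^{m+1}$, with handles $H_1$ and $H_2$ respectively, which both restrict to $(Z_b)_{b\in S^m}$.
Gluing them gives a smooth bundle $Z\to S^{m+1}$.

\emph{Step 3: its fiber homotopy type.}
For $a=1,2$, define $q_a\colon Z_a\to D^3/S^2$ by collapsing the fixed disc and projecting $H_a$ to its core.
This is a homotopy equivalence on every fiber, so it is a fiber homotopy trivialization.
To compare $q_1$ and $q_2$ over $S^m$, write $S^3=D^3_1\cup(S^2\times I)\cup D^3_2$ and define $\zeta_b\colon S^3\to Z_b$ as follows.
\begin{itemize}
\item On $D^3_1$ it is the core of $H_1$.
\item On $\{x\}\times I$ it is the path in $Y'=S^2\times(D^{n-2}\times D^\ell)$ with first coordinate $\varphi_b(x)$ and with second coordinate moving linearly from $(i(x),0)$ to $j(0)$.
\item On $D^3_2$ it is the cone on $\varphi_b$, followed by the core of $H_2$.
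\end{itemize}
Let $c_a\colon S^3\to D^3_a/S^2$ be the collapse maps, which are homotopy equivalences.
Then
$$q_1\circ\zeta_b=c_1,\qquad q_2\circ\zeta_b=\Sigma\varphi_b\circ c_2,$$
where $\Sigma\varphi_b$ is the self-map of $D^3/S^2$ induced by the cone on $\varphi_b$.
So the clutching function of $Z$ is $b\mapsto\Sigma\varphi_b$, up to homotopy and composition with a fixed homotopy equivalence.
The fibration with this clutching function has a section, given by the collapsed point, and its stable class is the stabilization of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dimensions}(d)]
We saw in section~\ref{sec:low} that $\F\simeq BC(S^{n-1})$.
Let $m=8k+2$, and let $w\in\pi_{m+2}(S^2)$ be the element of Lemma~\ref{lem:mu} followed by the Hopf map $S^3\to S^2$.
Its stable class is $\eta u$, with $\delta(u)\neq 0$.
If $\pi_m\F\cong\pi_{m-1}C(S^{n-1})$ were zero, Lemma~\ref{lem:model} would produce a smooth bundle forbidden by Lemma~\ref{lem:no-model}.
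\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Boundary value problems without solutions}

For $n\geq 6$ and a compact manifold $P$ with $\dim P\leq 2$, every $C^r$ family in $\stab^r$ or $\fun^r$ over $\partial P$ extends over $P$ \cite[Thm~2]{kvalheim}.
The bound on $\dim P$ cannot be raised.

\begin{Co}\label{co:bvp}
For every $n\geq 4$ there is a smooth function $V\colon S^2\times\R^n\to[0,\infty)$ with each $V(b,\cdot)\in\fun_0^\infty$, such that neither $b\mapsto V(b,\cdot)$ nor $b\mapsto-\nabla V(b,\cdot)$ extends to a continuous map from $D^3$ to $\fun^1$ or $\stab^1$, respectively.
\end{Co}

\begin{proof}
By Corollary~\ref{co:sharp}(i) there is a map $F\colon S^2\to\stab_0^\infty$ that is not nullhomotopic.
Remark~\ref{rem:smooth-families} gives a smooth family $V$ of Lyapunov functions for it, and $-\nabla V$ is homotopic to $F$.
So $V$ is not nullhomotopic in $\fun_0^\infty$.
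The maps $\fun_0^\infty\hookrightarrow\fun^1$ and $-\nabla\colon\fun_0^\infty\to\stab^1$ are homotopy equivalences, which proves the claim.
\end{proof}

\subsection{Simultaneous linearization}

Theorem~\ref{th:linearization} rests on the fact that the boundaries of all domains in $\G$ form a topologically trivial bundle.

\begin{Prop}\label{prop:trivial}
For every $n\geq 1$ there is a continuous map $\G\to C^0(S^{n-1},\R^n)$, $M\mapsto\theta_M$, such that each $\theta_M$ is a homeomorphism onto $\partial M$.
\end{Prop}

\begin{proof}
For $n=1$, order the two boundary points.
Let $n\geq 2$.
By Lemma~\ref{lem:sections}, the manifolds $\partial M$ form a smooth bundle over $\G$.
The Gauss map $\nu_M\colon\partial M\to S^{n-1}$ has degree $\chi(M)=1$ by Hopf's theorem, so it is a homotopy equivalence.
By Dold's theorem, the Gauss maps form a fiber homotopy equivalence to $\G\times S^{n-1}$.
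Hence there is a section $z(M)\in\partial M$ such that $M\mapsto\nu_M(z(M))$ is nullhomotopic.

The vector bundle with fibers $T_{z(M)}\partial M$ is the pullback of $TS^{n-1}$ along this map, so it has a continuous orthonormal framing.
By a partition of unity, choose a continuous positive function on $\G$ smaller than the injectivity radius of $\partial M$.
The exponential map then gives smooth embeddings $j_M\colon D^{n-1}\to\partial M$ depending continuously on $M$ in the $C^\infty$ topology.

Identify $D^{n-1}$ with a hemisphere of $S^{n-1}$.
Let $\mathcal{H}_M$ be the space of homeomorphisms $S^{n-1}\to\partial M$ extending $j_M$.
The homotopy sphere $\partial M$ is homeomorphic to $S^{n-1}$ by the topological Poincar\'e conjecture \cite{milnor,freedman,morgan-tian}.
The closure of the complement of $j_M(D^{n-1})$ is therefore a topological disc, by the generalized Schoenflies theorem \cite{brown}.
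Coning shows that $\mathcal{H}_M$ is nonempty.
Thus $\mathcal{H}_M$ is homeomorphic to the group of homeomorphisms of $D^{n-1}$ fixing the boundary, which is contractible by the Alexander trick.

These spaces form a locally trivial bundle over $\G$.
Indeed, for $N$ near $M$ the embedding $g_N^{-1}\circ j_N$ is close to $j_M$.
So it equals $k_N\circ j_M$, where $k_N\in\Diff(\partial M)$ depends continuously on $N$ \cite{palais60b}.
Composition with $g_N\circ k_N$ identifies $\mathcal{H}_M$ with $\mathcal{H}_N$.
By Dold's theorem the bundle has a section $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linearization}]
By section~\ref{subsec:function-spaces} we may assume that all equilibria and minima are at the origin.
For $F\in\stabc_0^0$ put $V_F=\Lambda(F)$ and $M(F)=\{V_F\leq 1\}$, both of which depend continuously on $F$.
Define $k_F\colon\R^n\to\R^n$ by $k_F(0)=0$ and
$$k_F(e^{-t}v)=\Phi_F^t(\theta_{M(F)}(v)),\qquad v\in S^{n-1},\ t\in\R.$$
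Along each nonconstant orbit $V_F$ decreases strictly from $\infty$ to $0$, so the orbit meets $\partial M(F)$ exactly once.
Thus $k_F$ is a bijection, and it conjugates the linear flow $e^{-t}$ to $\Phi_F$.
The map $(F,y)\mapsto k_F(y)$ is continuous where $y\neq 0$, by continuous dependence for uniquely integrable equations \cite[Thm~II.3.2]{hartman}.

To check continuity at $(F_0,0)$, fix $\varepsilon>0$.
Choose $c>0$ with $V_{F_0}>c$ on $\partial B_\varepsilon$.
Choose $T$ with $V_{F_0}(k_{F_0}(e^{-T}v))<c$ for all $v\in S^{n-1}$.
Both inequalities persist for $F$ near $F_0$.
The first confines the connected set $\{V_F\leq c\}$ to $B_\varepsilon$.
The second then gives $k_F(B_{e^{-T}})\subset B_\varepsilon$, as required.

Each $k_F$ is a homeomorphism by invariance of domain.
Inversion is continuous in $\Homeo(\R^n)$ \cite{arens}, so $h_F=k_F^{-1}$ has the stated properties.

For $V\in\fun_0^1$, put $W=\Lambda(-\nabla V)$ and $X=-\nabla W/(1+\norm{\nabla W}^2)\in\stabc_0^\infty$.
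Then $V$ maps each nonconstant orbit of $X$ bijectively onto $(0,\infty)$, and $h_X$ takes these orbits to the open rays from the origin.
Hence
$$h_V(x)=\sqrt{V(x)}\,\frac{h_X(x)}{\norm{h_X(x)}},\qquad h_V(0)=0,$$
defines a bijection with $\norm{h_V}^2=V$.
It is continuous in $(V,x)$, and so is a homeomorphism depending continuously on $V$.
\end{proof}

\begin{Rem}\label{rem:not-smooth}
For smooth families, the maps in Theorem~\ref{th:linearization} cannot in general be smooth families of diffeomorphisms away from the equilibria.
Such maps would smoothly trivialize the bundle of level sets, by radial projection.
That bundle is associated to the principal bundle $q$ of Proposition~\ref{prop:component} through the restriction map $C(\Sigma)\to\Diff(\Sigma)$.
For $n=5$, the proof of Theorem~\ref{th:dimensions}(c) and Watanabe's theorem show that $\pi_1C(S^4)\to\pi_1\Diff(S^4)$ is nonzero.
So there is a family over $S^2$ whose bundle of level sets is smoothly nontrivial.
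\end{Rem}

\begin{thebibliography}{99}

\bibitem{adams} J.~F. Adams, On the groups $J(X)$. IV, \emph{Topology} 5 (1966), 21--71.

\bibitem{arens} R. Arens, Topologies for homeomorphism groups, \emph{Amer. J. Math.} 68 (1946), 593--610.

\bibitem{bw} M. B\"okstedt and F. Waldhausen, The map $BSG\to A(*)\to QS^0$, in \emph{Algebraic topology and algebraic $K$-theory}, Ann. of Math. Stud. 113, 1987, 418--431.

\bibitem{borel} A. Borel, Stable real cohomology of arithmetic groups, \emph{Ann. Sci. \'Ecole Norm. Sup.} 7 (1974), 235--272.

\bibitem{botvinnik} B. Botvinnik and T. Watanabe, Families of diffeomorphisms and concordances detected by trivalent graphs, \emph{J. Topol.} 16 (2023), 207--233.

\bibitem{brown} M. Brown, A proof of the generalized Schoenflies theorem, \emph{Bull. Amer. Math. Soc.} 66 (1960), 74--76.

\bibitem{cerf} J. Cerf, La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie, \emph{Publ. Math. IH\'ES} 39 (1970), 5--173.

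\bibitem{conley} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conf. Ser. 38, 1978.

\bibitem{css} D. Crowley, T. Schick, and W. Steimle, The Gromoll filtration, Toda brackets and positive scalar curvature, \emph{J. Topol.} 11 (2018), 1077--1111.

\bibitem{curtis} E.~B. Curtis, Some nonzero homotopy groups of spheres, \emph{Bull. Amer. Math. Soc.} 75 (1969), 541--544.

\bibitem{dold} A. Dold, Partitions of unity in the theory of fibrations, \emph{Ann. of Math.} 78 (1963), 223--255.

\bibitem{dww} W. Dwyer, M. Weiss, and B. Williams, A parametrized index theorem for the algebraic $K$-theory Euler class, \emph{Acta Math.} 190 (2003), 1--104.

\bibitem{freedman} M.~H. Freedman, The topology of four-dimensional manifolds, \emph{J. Differential Geom.} 17 (1982), 357--453.

\bibitem{gv} F. Gay-Balmaz and C. Vizman, Principal bundles of embeddings and nonlinear Grassmannians, \emph{Ann. Global Anal. Geom.} 46 (2014), 293--312.

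\bibitem{goette-igusa} S. Goette and K. Igusa, Exotic smooth structures on topological fiber bundles II, \emph{Trans. Amer. Math. Soc.} 366 (2014), 791--832.

\bibitem{gsw} L. Gr\"une, E.~D. Sontag, and F.~R. Wirth, Asymptotic stability equals exponential stability, and ISS equals finite energy gain---if you twist your eyes, \emph{Systems Control Lett.} 38 (1999), 127--134.

\bibitem{hartman} P. Hartman, \emph{Ordinary differential equations}, Wiley, 1964.

\bibitem{hatcher} A. Hatcher, A proof of the Smale conjecture, $\Diff(S^3)\simeq O(4)$, \emph{Ann. of Math.} 117 (1983), 553--607.

\bibitem{hewitt-ross} E. Hewitt and K.~A. Ross, \emph{Abstract harmonic analysis I}, Springer, 1963.

\bibitem{igusa88} K. Igusa, The stability theorem for smooth pseudoisotopies, \emph{$K$-Theory} 2 (1988), 1--355.

\bibitem{igusa08} K. Igusa, Axioms for higher torsion invariants of smooth bundles, \emph{J. Topol.} 1 (2008), 159--186.

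\bibitem{jongeneel} W. Jongeneel, On global Lyapunov functions being Morse, arXiv:2610.05626, 2026.

\bibitem{kpt} S. Kang, J. Park, and M. Taniguchi, Exotic diffeomorphisms and psc metrics on the 4-sphere, arXiv:2611.37808, 2026.

\bibitem{km} M. Kervaire and J. Milnor, Groups of homotopy spheres: I, \emph{Ann. of Math.} 77 (1963), 504--537.

\bibitem{krw} M. Krannich and O. Randal-Williams, Diffeomorphisms of discs and the second Weiss derivative of $B\mathrm{Top}(-)$, arXiv:2109.03500, 2021.

\bibitem{kreck} M. Kreck, Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds, in Lecture Notes in Math. 763, 1979, 643--663.

\bibitem{kurzweil} J. Kurzweil, On the inversion of Lyapunov's second theorem on stability of motion, \emph{Czechoslovak Math. J.} 6 (1956), 217--259, 455--484.

\bibitem{kvalheim} M.~D. Kvalheim, Differential topology of the spaces of asymptotically stable vector fields and Lyapunov functions, arXiv:2503.10828, 2025.

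\bibitem{ks} M.~D. Kvalheim and E.~D. Sontag, Global linearization of asymptotically stable systems without hyperbolicity, arXiv:2502.07708, 2025.

\bibitem{massera} J.~L. Massera, Contributions to stability theory, \emph{Ann. of Math.} 64 (1956), 182--206.

\bibitem{mazur} B. Mazur, On embeddings of spheres, \emph{Bull. Amer. Math. Soc.} 65 (1959), 59--65.

\bibitem{milnor} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.

\bibitem{morgan-tian} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monogr. 3, 2007.

\bibitem{palais60} R.~S. Palais, Extending diffeomorphisms, \emph{Proc. Amer. Math. Soc.} 11 (1960), 274--277.

\bibitem{palais60b} R.~S. Palais, Local triviality of the restriction map for embeddings, \emph{Comment. Math. Helv.} 34 (1960), 305--312.

\bibitem{palais66} R.~S. Palais, Homotopy theory of infinite dimensional manifolds, \emph{Topology} 5 (1966), 1--16.

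\bibitem{quillen} D. Quillen, Letter from Quillen to Milnor on $\mathrm{Im}(\pi_iO\to\pi_i^s\to K_i\Z)$, in Lecture Notes in Math. 551, 1976, 182--188.

\bibitem{rognes} J. Rognes, Two-primary algebraic $K$-theory of pointed spaces, \emph{Topology} 41 (2002), 873--926.

\bibitem{schlichtkrull} C. Schlichtkrull, Units of ring spectra and their traces in algebraic $K$-theory, \emph{Geom. Topol.} 8 (2004), 645--673.

\bibitem{stallings} J. Stallings, The piecewise-linear structure of Euclidean space, \emph{Proc. Cambridge Philos. Soc.} 58 (1962), 481--488.

\bibitem{toda} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Stud. 49, 1962.

\bibitem{verjovsky} A. Verjovsky, Conditional consequences of the proposed exotic four-spheres for four-manifolds and solenoids, arXiv:2612.09805, 2026.

\bibitem{waldhausen} F. Waldhausen, Algebraic $K$-theory of spaces, a manifold approach, in \emph{Current trends in algebraic topology}, CMS Conf. Proc. 2, 1982, 141--184.

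\bibitem{wjr} F. Waldhausen, B. Jahren, and J. Rognes, \emph{Spaces of PL manifolds and categories of simple maps}, Ann. of Math. Stud. 186, 2013.

\bibitem{watanabe} T. Watanabe, Some exotic nontrivial elements of the rational homotopy groups of $\Diff(S^4)$, arXiv:1812.02448, 2018; addendum, arXiv:2109.01609, 2021.

\bibitem{wilson67} F.~W. Wilson, The structure of the level surfaces of a Lyapunov function, \emph{J. Differential Equations} 3 (1967), 323--329.

\bibitem{wilson69} F.~W. Wilson, Smoothing derivatives of functions and applications, \emph{Trans. Amer. Math. Soc.} 139 (1969), 413--428.

\end{thebibliography}

\end{document}
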